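\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Reconstruction from random samples]{Reconstruction of concentrated signals from random samples: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random sampling; concentrated signal; reproducing kernel space; covering radius}

\begin{abstract}
Li, Sun and Xian showed that a signal in a reproducing kernel space which is concentrated on a Corkscrew domain $\Omega$ can be recovered approximately from about $\mu(\Omega)\ln\mu(\Omega)$ random samples in $\Omega$. We give a short, self-contained proof, for the same algorithm and with better constants. The probability estimate comes from drawing one extra random point and uses no net or covering. The error estimate comes from a one-step recursion and uses no operator inversion. We also make explicit a property of the domain which the original proof uses tacitly. It is automatic when balls are connected, and an example shows that the theorem is false if it is dropped.
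\end{abstract}

\maketitle

\section{Introduction}

Finitely many samples cannot determine an arbitrary member of an infinite-dimensional signal space. They may nearly determine it if most of its energy lies in the region being sampled. This note concerns the case where the sampling positions are drawn at random from that region.

Let $(X,\rho,\mu)$ be a metric measure space, let $1\le p\le\infty$, and let
\[
Tf(x)=\int_X K(x,y)f(y)\,d\mu(y)
\]
be an idempotent operator on $L^p=L^p(X,\mu)$ with range $V_p$. For a bounded domain $\Omega$ and $\varepsilon\in(0,1)$, the \emph{$\varepsilon$-concentrated signals} form the set
\[
V_{p,\Omega,\varepsilon}=\{f\in V_p:\ \|f\|_{p,\Omega^c}\le\varepsilon\|f\|_p\},
\]
where $\|f\|_{p,E}=\|\chi_Ef\|_p$.

Bass and Gr\"ochenig \cite{BG} proved random sampling inequalities for concentrated bandlimited signals. Versions for other spaces appear in \cite{FX,GPS,PS} and, recently, in \cite{RaS}. Li, Sun and Xian gave an iterative algorithm which computes approximations $g_n$ to $f$ from samples in $\Omega$. Their main theorem \cite[Theorem 4.3]{LSX} reads as follows. The setting and the constants $d,D_1,c,\kappa,\delta_0$ are described in Section \ref{prelim.sec}, and the algorithm in Section \ref{det.sec}.

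\begin{thm}\label{LSX.thm}
Let $N$ sampling positions be drawn independently and uniformly from $\Omega$, and put $m_0=D_1(c\delta_0/10)^d/\mu(\Omega)$. With probability at least $1-(1-m_0)^N/m_0$,
\[
\|g_n-f\|_p\le 8\kappa\varepsilon\|f\|_p
\]
for all $f\in V_{p,\Omega,\varepsilon}$ and all $n\ge0$ with $n+1\ge\log_2\frac1{\kappa\varepsilon}$.
\end{thm}

The proof in \cite{LSX} has a probabilistic part and a deterministic part. The first merges an interior net with Corkscrew points attached to a cover of $\partial\Omega$, passes to a maximal separated subfamily, verifies its covering properties, counts it, and applies a union bound. The standard estimate of the covering radius of random points, as in Reznikov and Saff \cite[Theorem 2.1]{ReS}, also rests on a maximal net, a packing count and a union bound. The second part inverts the preconstruction operator by a Neumann series, proves convergence of an auxiliary iteration that uses samples from all of $X$, and compares that iteration with $g_n$.

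The contributions of this note are the following. (i) We replace the net, the count and the union bound by Fubini's theorem, applied to a single event: that one extra random point lands far from all the samples. (ii) We replace the inversion and the auxiliary iteration by a recursion for the error $f-g_n$ itself. Together these prove Theorem \ref{LSX.thm} with both $8$ and $10$ replaced by $5$. The only outside tools are Fubini's theorem and Schur's test. (iii) We show that a property of $\Omega$ used without mention in \cite{LSX}, Assumption \ref{domain.assump}(b) below, cannot be omitted. The example showing this plays no part in the proof of the theorem.

The underlying ideas are not new. Computing an expected uncovered measure by Fubini's theorem goes back to Robbins \cite{Rob}. The observation that a small uncovered measure leaves little room for holes is used by Rogers \cite{Rog}. The extra point is a one-point form of the second sample in the $\varepsilon$-net theorem \cite{HW}. The contraction estimate \eqref{contraction.eq} is the usual oscillation estimate of \cite{FR,NS,LSX}, written in factored form, and the operator $Q$ in its proof appears in \cite{NS}.

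Section \ref{prelim.sec} fixes the assumptions. Sections \ref{det.sec} and \ref{random.sec} state the results for deterministic and for random sampling sets. Section \ref{proofs.sec} contains the proofs.

\section{Preliminaries on the domain and the kernel}\label{prelim.sec}

The assumptions in this section are in force throughout, except in Proposition \ref{example.prop}. All sets and kernels are taken to be measurable.

\subsection{Corkscrew domains}
Write $B(x,r)$ for the closed ball. We assume that there are $d,D_1,D_2>0$ with
\begin{equation}\label{regular.eq}
D_1r^d\le\mu(B(x,r))\le D_2r^d,\qquad x\in X,\ 0<r\le\operatorname{diam}X.
\end{equation}
In particular $X$ is separable and $\mu$ is $\sigma$-finite.

\begin{assump}\label{domain.assump}
The domain $\Omega$ is bounded, $\operatorname{diam}\partial\Omega\ge1$, and there is $c\in(0,1)$ such that for $0<r<1$:
\begin{itemize}
\item[(a)] if $z\in\partial\Omega$, then $\Omega\cap B(z,r)$ contains a ball of radius $cr$;
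\item[(b)] if $x\in\Omega$ and $\rho(x,\partial\Omega)>r$, then $B(x,cr)\subset\Omega$.
\end{itemize}
\end{assump}

Part (a) is the Corkscrew condition. In \cite{LSX} it is also imposed on $\Omega^c$, which we do not need. Part (b) holds for every $\Omega$ when balls are connected, since a connected set meeting both $\Omega$ and $\Omega^c$ meets $\partial\Omega$. This includes all geodesic spaces, and so the model spaces $\mathbb R^d$, $S^d$ and $\mathbb T^d$ of \cite{LSX}. For general $X$, (b) is not listed among the hypotheses of \cite{LSX}, but it is exactly the inference made in \cite[Section 6.1]{LSX} to place the balls around the interior net points inside $\Omega$.

\subsection{Reproducing kernel spaces}
For a kernel $L$ on $X\times X$, let
\[
\|L\|_{\mathcal S}=\max\Big(\sup_x\|L(x,\cdot)\|_1,\ \sup_y\|L(\cdot,y)\|_1\Big).
\]
\emph{Schur's test} \cite[Theorem 6.18]{Fol} states that if $\|L\|_{\mathcal S}<\infty$, then the integral operator with kernel $L$ converges absolutely almost everywhere and has norm at most $\|L\|_{\mathcal S}$ on $L^p$, $1\le p\le\infty$. Put
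\[
\omega_\delta(x,y)=\sup\{|K(x',y')-K(x,y)|:\ x'\in B(x,\delta),\ y'\in B(y,\delta)\}.
\]

\begin{assump}\label{kernel.assump}
For some $\theta\in(0,1]$, the numbers
\[
a=\|K\|_{\mathcal S}\qquad\text{and}\qquad b=\sup_{0<\delta\le1}\delta^{-\theta}\|\omega_\delta\|_{\mathcal S}
\]
are finite.
\end{assump}

Set
\[
\kappa=a+b,\qquad \delta_0=(2\kappa^2)^{-1/\theta}.
\]
The number $\kappa$ is written $\|K\|_{\mathcal S,\theta}$ in \cite{LSX}. We exclude the trivial case $T=0$. A nonzero idempotent has norm at least one, so $\kappa\ge1$ and $\delta_0<1$.

Two routine facts make the algorithm meaningful. First, for $g\in L^p$ the integral $Tg(x)$ converges at every $x$, by Schur's test and the bound $|K(x,\cdot)|\le|K(x',\cdot)|+\omega_1(x',\cdot)$ for $x'\in B(x,1)$. Point values of $f\in V_p$ mean those of $Tf$. Second,
\begin{equation}\label{reproducing.eq}
T\big(K(\cdot,y)\big)=K(\cdot,y)\quad\text{in }L^1,\ \text{for every }y\in X.
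\end{equation}
Indeed, $v_r=T\chi_{B(y,r)}/\mu(B(y,r))$ is fixed by $T$, and $|v_r-K(\cdot,y)|\le\omega_r(\cdot,y)$, so $v_r\to K(\cdot,y)$ in $L^1$ as $r\to0$.

\section{Reconstruction of concentrated signals from dense samples}\label{det.sec}

We recall the algorithm of \cite{LSX}. For $\Lambda\subset E$, write $d_H(\Lambda,E)=\sup_{x\in E}\rho(x,\Lambda)$. Let $\Gamma_\Omega\subset\Omega$ be a finite sampling set. Let $\Gamma_{\Omega^c}\subset\Omega^c$ be an auxiliary discrete set, on which no data are collected, with
\begin{equation}\label{outside.eq}
d_H(\Gamma_{\Omega^c},\Omega^c)\le\min\big(\delta_0,(\varepsilon/\kappa)^{1/\theta}\big).
\end{equation}
Let $\{I_\gamma\}_{\gamma\in\Gamma_\Omega}$ be a Voronoi partition of $\Omega$, meaning that each point of $\Omega$ is assigned to one of its nearest points in $\Gamma_\Omega$. Let $\{I_\gamma\}_{\gamma\in\Gamma_{\Omega^c}}$ be a Voronoi partition of $\Omega^c$. With $\Gamma=\Gamma_\Omega\cup\Gamma_{\Omega^c}$, the preconstruction operator is
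\[
S_\Gamma g=\sum_{\gamma\in\Gamma}\mu(I_\gamma)\,Tg(\gamma)\,K(\cdot,\gamma),
\]
and the approximations to $f\in V_p$ are
\begin{equation}\label{algorithm.eq}
g_0=\sum_{\gamma\in\Gamma_\Omega}\mu(I_\gamma)f(\gamma)K(\cdot,\gamma),\qquad
g_n=g_0+g_{n-1}-S_\Gamma g_{n-1},\quad n\ge1.
\end{equation}

The following counterpart of \cite[Theorem 3.3]{LSX} is proved in Section \ref{det.pf}.

\begin{thm}\label{det.thm}
If $d_H(\Gamma_\Omega,\Omega)\le\delta_0$, then for all $f\in V_{p,\Omega,\varepsilon}$ and $n\ge0$,
\begin{equation}\label{det.eq}
\|g_n-f\|_p\le\big(2^{-n-1}+4\kappa\varepsilon\big)\|f\|_p.
\end{equation}
\end{thm}

\section{Reconstruction of concentrated signals from random samples}\label{random.sec}

Now let $\Gamma_\Omega=\{\gamma_1,\dots,\gamma_N\}$, where the $\gamma_j$ are independent with law $\nu=\mu(\,\cdot\cap\Omega)/\mu(\Omega)$. The next estimate sharpens \cite[Proposition 4.2]{LSX}. It is proved in Section \ref{hole.pf}.

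\begin{prop}\label{hole.prop}
Let $0<\delta\le1$ and $m=D_1(c\delta/5)^d/\mu(\Omega)$. Then $m\le1$ and
\[
\mathbb P\{d_H(\Gamma_\Omega,\Omega)>\delta\}\le(1-m)^N/m.
\]
\end{prop}

Taking $\delta=\delta_0$ and applying Theorem \ref{det.thm} with $2^{-n-1}\le\kappa\varepsilon$ gives the main result.

\begin{thm}\label{main.thm}
Let $1\le p\le\infty$, $\varepsilon\in(0,1)$ and $m=D_1(c\delta_0/5)^d/\mu(\Omega)$. With probability at least $1-(1-m)^N/m$, the signals $g_n$ in \eqref{algorithm.eq} satisfy
\[
\|g_n-f\|_p\le5\kappa\varepsilon\|f\|_p
\]
for all $f\in V_{p,\Omega,\varepsilon}$ and all $n\ge0$ with $n+1\ge\log_2\frac1{\kappa\varepsilon}$.
\end{thm}

This contains Theorem \ref{LSX.thm}, because $m_0<m\le1$ and $(1-t)^N/t$ decreases on $(0,1]$. The failure probability is at most $\tau\in(0,1)$ as soon as
\[
N\ge\frac1m\ln\frac1{m\tau}.
\]
Since $1/m$ is a constant multiple of $\mu(\Omega)$, this sampling size has order $\mu(\Omega)\ln\mu(\Omega)$.

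The last proposition explains why Assumption \ref{domain.assump}(b) has been stated. It is proved in Section \ref{example.pf}.

\begin{prop}\label{example.prop}
Without Assumption \ref{domain.assump}(b), Theorem \ref{LSX.thm} is false. This is so even if $\Omega$ is open and connected and both $\Omega$ and $\Omega^c$ satisfy the Corkscrew condition for all radii up to $\operatorname{diam}\partial\Omega$.
\end{prop}

\section{Proofs}\label{proofs.sec}

The first two subsections make up the proof of Theorem \ref{main.thm}.

\subsection{Proof of Theorem \ref{det.thm}}\label{det.pf}
For $x\in I_\gamma$ write $\hat x=\gamma$, so that $\rho(x,\hat x)\le\delta_0$ on $X$. Let $P$ and $Q$ be the integral operators with kernels $K(x,\hat y)$ and $K(\hat x,y)$. Then $Qg(x)=Tg(\hat x)$, and integrating cell by cell gives
\[
S_\Gamma=PQ,\qquad g_0=P(\chi_\Omega Qf).
\]
Both kernels differ from $K$ by at most $\omega_{\delta_0}$. By Schur's test, $\|T-P\|$ and $\|T-Q\|$ are at most $b\delta_0^\theta$, and $\|P\|\le\kappa$. As $T^2=T$ and $b=\kappa-a$,
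\begin{equation}\label{contraction.eq}
\|T-PQ\|=\|(T-P)T+P(T-Q)\|\le b\delta_0^\theta(a+\kappa)\le\kappa^2\delta_0^\theta=\tfrac12.
\end{equation}
On $\Omega^c$ we have $\rho(x,\hat x)^\theta\le\varepsilon/\kappa$ by \eqref{outside.eq}, so the same test gives
\begin{equation}\label{tail.eq}
\|Qf\|_{p,\Omega^c}\le\|f\|_{p,\Omega^c}+\|(Q-T)f\|_{p,\Omega^c}\le2\varepsilon\|f\|_p.
\end{equation}

Put $g_{-1}=0$, so that the recursion in \eqref{algorithm.eq} also holds for $n=0$. By \eqref{reproducing.eq} and Fubini's theorem $TP=P$, so every error $e_n=f-g_n$ satisfies $Te_n=e_n$. The recursion therefore reads
\[
e_n=(T-PQ)e_{n-1}+P(\chi_{\Omega^c}Qf),\qquad e_{-1}=f.
\]
By \eqref{contraction.eq} and \eqref{tail.eq}, $\|e_n\|_p\le\frac12\|e_{n-1}\|_p+2\kappa\varepsilon\|f\|_p$, and \eqref{det.eq} follows by induction. \qed

\subsection{Proof of Proposition \ref{hole.prop}}\label{hole.pf}
Let $r=\delta/5$ and $x\in\Omega$. Either $\rho(x,\partial\Omega)>r$, or some $z\in\partial\Omega$ has $\rho(x,z)<3r/2$ and hence $B(z,r)\subset B(x,\delta/2)$. In both cases Assumption \ref{domain.assump} gives a ball of radius $cr$ inside $\Omega\cap B(x,\delta/2)$. Thus, by \eqref{regular.eq},
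\begin{equation}\label{mass.eq}
1\ge\nu(B(x,\delta/2))\ge m,\qquad x\in\Omega.
\end{equation}

Draw one more independent point $\gamma_0$ with law $\nu$, and let $E$ be the event $\rho(\gamma_0,\Gamma_\Omega)>\delta/2$. For fixed $\gamma_0$, the event $E$ says that all $N$ samples miss $B(\gamma_0,\delta/2)$. For fixed $\Gamma_\Omega$ with $d_H(\Gamma_\Omega,\Omega)>\delta$, some $x\in\Omega$ has $\rho(x,\Gamma_\Omega)>\delta$, and $E$ occurs whenever $\gamma_0\in B(x,\delta/2)$. Hence \eqref{mass.eq} and Fubini's theorem give
\[
m\,\mathbb P\{d_H(\Gamma_\Omega,\Omega)>\delta\}\le\mathbb P(E)\le(1-m)^N,
\]
as required. \qed

\subsection{Proof of Proposition \ref{example.prop}}\label{example.pf}
We arrange that one sample is the nearest one to points at many different scales. This phenomenon is familiar from nearest neighbour rules in metric spaces; compare \cite[Example 2.12]{KP}.

\emph{The space.} On $\mathbb C$ put $\rho(x,y)=\min(3|x-y|,\,|x|+|y|)$. Then $|x-y|\le\rho(x,y)\le3|x-y|$. The triangle inequality for $\rho$ follows from the Euclidean one and from $|x|+|y|+\rho(y,z)\ge|x|+|z|$. Moreover,
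\begin{equation}\label{star.eq}
\rho(x,y)=|x|+|y|\quad\text{unless}\quad |y|/2<|x|<2|y|.
\end{equation}
For $0<\lambda\le1$ let
\[
H=\{te^{i\alpha}:\ 1\le t<e^{3/\lambda},\ |\alpha|<\lambda/(2t^2)\},\qquad \Omega=\{|x|<1\}\cup H.
\]
The set $H$ has area $3$, and it meets each annulus $\{t/2<|x|<2t\}$ in area at most $\lambda\ln4<2\lambda$. The set $\Omega$ is bounded, open and connected, with area $\pi+3$.

Obtain $X$ from $\mathbb C$ by deleting the Euclidean boundary of $\Omega$ except for $\pm i$, and let $\mu$ be area. The deleted set is null, so \eqref{regular.eq} holds with $d=2$, $D_1=\pi/9$ and $D_2=\pi$. In $X$ we have $\partial\Omega=\{i,-i\}$, of diameter $2$. For $0<r\le2$, the balls of radius $r/10$ centred at $(1-r/6)i$ and $(1+r/6)i$ lie in $\Omega\cap B(i,r)$ and $\Omega^c\cap B(i,r)$ respectively. The situation at $-i$ is symmetric. So $\Omega$ and $\Omega^c$ satisfy the Corkscrew condition with $c=1/10$.

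\emph{The kernel.} Let $f(x)=\sqrt{6/\pi}\,\max(1-|x|,0)$ and $K(x,y)=f(x)f(y)$. Since $\|f\|_2=1$, the operator $T$ is idempotent. As $f$ is Lipschitz with compact support, Assumption \ref{kernel.assump} holds with $\theta=1$ and with $\kappa$ bounded independently of $\lambda$. The signal $f$ vanishes off $\Omega$, so it lies in $V_{p,\Omega,\varepsilon}$ for every $\varepsilon$. For this signal $g_0=S_\Gamma f=sf$, where $s=\sum_{\gamma\in\Gamma_\Omega}\mu(I_\gamma)f(\gamma)^2$, and therefore
\begin{equation}\label{diverge.eq}
f-g_n=(1-s)^{n+1}f.
\end{equation}

\emph{The failure.} Let $U=\{|x|\le1/4\}$, on which $f\ge1$. Both $m_0$ and $\nu(U)$ have positive lower bounds independent of $\lambda$. So we can fix $N$ such that, for every $\lambda$, we have $(1-m_0)^N/m_0<1/2$ and $\mathbb P\{\Gamma_\Omega\cap U\ne\emptyset\}>1/2$. Now take $\lambda=1/(2N)$ and $\varepsilon<1/(8\kappa)$.

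Suppose that $\Gamma_\Omega$ meets $U$. The part of $H$ outside the $N$ annuli $\{|\gamma_j|/2<|x|<2|\gamma_j|\}$ has area at least $3-2\lambda N=2$. By \eqref{star.eq}, each of its points is assigned to a sample of smallest modulus, and such a sample lies in $U$. Hence $s\ge2$, and \eqref{diverge.eq} gives
\[
\|g_n-f\|_p\ge\|f\|_p>8\kappa\varepsilon\|f\|_p\quad\text{for all }n\ge0.
\]
This happens with probability greater than $1/2$, whereas Theorem \ref{LSX.thm} would bound that probability by $(1-m_0)^N/m_0<1/2$. \qed

\begin{thebibliography}{99}

\bibitem{BG} R. F. Bass and K. Gr\"ochenig, Random sampling of bandlimited functions, \emph{Israel J. Math.} 177 (2010), 1--28.

\bibitem{Fol} G. B. Folland, \emph{Real Analysis}, 2nd ed., Wiley, 1999.

\bibitem{FR} M. Fornasier and H. Rauhut, Continuous frames, function spaces, and the discretization problem, \emph{J. Fourier Anal. Appl.} 11 (2005), 245--287.

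\bibitem{FX} H. F\"uhr and J. Xian, Relevant sampling in finitely generated shift-invariant spaces, arXiv:1410.4666.

\bibitem{GPS} P. Goyal, D. Patel and S. Sivananthan, Random sampling in reproducing kernel subspace of mixed Lebesgue spaces, arXiv:2102.08632.

\bibitem{HW} D. Haussler and E. Welzl, $\varepsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{KP} S. Kumari and V. G. Pestov, Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension. II, arXiv:2305.17282.

\bibitem{LSX} Y. Li, Q. Sun and J. Xian, Random sampling and reconstruction of concentrated signals in a reproducing kernel space, arXiv:2006.09609. All references and comments concern the arXiv version.

\bibitem{NS} M. Z. Nashed and Q. Sun, Sampling and reconstruction of signals in a reproducing kernel subspace of $L^p(\mathbb R^d)$, \emph{J. Funct. Anal.} 258 (2010), 2422--2452.

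\bibitem{PS} D. Patel and S. Sivananthan, Random sampling of signals concentrated on compact set in localized reproducing kernel subspace of $L^p(\mathbb R^n)$, arXiv:2106.13470.

\bibitem{RaS} S. Raj and S. Sivananthan, Relevant sampling of non-decaying signals in Orlicz and mixed-norm Orlicz spaces defined on a locally compact group, arXiv:2609.13732.

\bibitem{ReS} A. Reznikov and E. B. Saff, The covering radius of randomly distributed points on a manifold, arXiv:1504.03029.

\bibitem{Rob} H. E. Robbins, On the measure of a random set, \emph{Ann. Math. Statist.} 15 (1944), 70--74.

\bibitem{Rog} C. A. Rogers, A note on coverings, \emph{Mathematika} 4 (1957), 1--6.

\end{thebibliography}

\end{document}
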